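\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{result}{Result}
\newcommand{\lp}{\ell_{\mathrm P}}
\newcommand{\Fc}{F_{\mathrm{crit}}}

\begin{document}

\title{Nested Apparent Horizons under Exact Hawking Backreaction:\\ Formation Threshold and a Sharp Separation Law}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
When the stress--energy of Hawking radiation is kept in the Einstein equations, one outgoing light cone can carry several apparent horizons. It has been proposed that intense outgoing flux creates such nested horizons and that their separations are quantized. We settle both questions in spherically symmetric gravity with the Polyakov stress tensor of central charge $c$, with no perturbative or adiabatic approximation. Outgoing flux alone never creates a new trapped region. An outgoing ray becomes trapped only where the influx from past null infinity reaches an explicit, strictly positive threshold. With such influx, any number of nested horizons occurs, at continuously variable separations. On an escaping cone, a list of horizon areas is realized by some quantum state if and only if it obeys one sum rule, which limits the total area lost to $c\lp^2/6$ per $e$-fold of trapped length. As a consequence, no incoming state can shrink a large escaping cone faster than Hawking's law, at leading order.
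\end{abstract}

\maketitle

\section{Introduction}

Hawking radiation~\cite{Hawking} violates the null energy condition, so a trapped light cone can start to expand again. Its backreaction is usually treated quasi-statically~\cite{Bardeen,Massar,delRio}, by expansion near the horizon~\cite{HoMatsuo}, or numerically~\cite{Lowe,PP}. None of these methods covers arbitrary states and arbitrarily intense flux. For that regime Silverman~\cite{Silverman} argued, from a prescribed mass profile, that outgoing radiation can wrap a black hole in further apparent horizons. He also postulated the separation rule $r_2^2-r_1^2=2n\lp^2$.

Multiple horizons on a spacelike slice already occur in classical collapse~\cite{Booth}. On an outgoing light cone the classical Raychaudhuri equation allows at most one isolated marginal sphere, so nesting there is a quantum effect. We determine when this nesting occurs and which separations are possible, in the self-consistent model of Refs.~\cite{Lowe,PP}. Section~\ref{sec:back} gives the formation threshold, and Sec.~\ref{sec:collapse} constructs exact solutions. Section~\ref{sec:sep} proves the main result, a necessary and sufficient condition on the horizon areas, and deduces a bound on the speed of evaporation.

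\section{Summary of the Hawking flux model}
\label{sec:model}

Set the speed of light to one, let $\lp^2=G\hbar$, and write
\begin{equation}
ds^2=-E\,du\,dv+r^2d\Omega^2,\qquad E=e^{2\rho}.
\end{equation}
The source is $T^{(2)}_{ab}/4\pi r^2$. Here $T^{(2)}_{ab}$ is the expected stress tensor~\cite{DFU} of a unitary two-dimensional conformal field theory of central charge $c$, plus radial null dust of nonnegative energy. Define
\begin{equation}
\alpha=\frac{c\lp^2}{12\pi},\qquad R=\sqrt{r^2-\alpha}.
\end{equation}
With coordinate subscripts denoting derivatives, the field equations are~\cite{Lowe,PP}
\begin{gather}
rr_{uv}+r_ur_v+\tfrac14E=-\alpha\rho_{uv},\qquad r_{uv}+r\rho_{uv}=0,
\label{wave}\\
r(r_{vv}-2\rho_vr_v)+\alpha(\rho_{vv}-\rho_v^2)=-F(v),
\label{con}
\end{gather}
together with Eq.~\eqref{con} for $u$, with right-hand side $-\bar F(u)$. They degenerate at $r=\sqrt\alpha$, and we work at $r>\sqrt\alpha$. At past null infinity, $u\to-\infty$, we require
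\begin{equation}
r\to\infty,\qquad r_v\to\tfrac12,\qquad \rho,\ \rho_v,\ \rho_{vv}\to0,
\label{falloff}
\end{equation}
locally uniformly in $v$. Then $F/G$ is the power sent in from infinity. The function $\bar F$ describes the outgoing state. In the in-vacuum with no dust $F=0$, and Hawking radiation arises from the terms proportional to $\alpha$.

We use two facts about conformal field theories~\cite{Flanagan,FH}. The first is the quantum energy inequality (Theorem 4.1 of Ref.~\cite{FH}). For every state in the domain of the stress tensor and every real $g\in C_c^\infty(\mathbb R)$,
\begin{equation}
\mathcal Q[g]=\int(\alpha g_v^2+Fg^2)\,dv\ \ge0 .
\label{qei}
\end{equation}
Dust only increases $\mathcal Q$. The second is that a diffeomorphism $V(v)$, equal to the identity outside a compact set, is implemented by a unitary operator. Applied to the vacuum it gives a state with $F=-\frac\alpha2\{V,v\}$, where $\{V,v\}$ is the Schwarzian derivative.

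Suppose $F=0$ for $v\le0$. Following the Schr\"odinger-operator formulation of Fewster and Teo~\cite{FT}, define $\varphi$ by
\begin{equation}
\alpha\varphi_{vv}=F\varphi,\qquad \varphi=1\ \text{ for } v\le0 .
\label{phi}
\end{equation}
We call $F$ \emph{admissible} if $\varphi$ has no zero.

Every physical influx is admissible. Suppose $v_1$ were the first zero. Let $g$ rise linearly from $0$ to $1$ on $[-a,0]$, equal $\varphi$ on $[0,v_1]$, and vanish elsewhere. Let $\eta$ be a test function supported in $v>0$ with $\eta(v_1)=1$. Equation~\eqref{qei} extends by density to $g+\epsilon\eta$, and
\[
\mathcal Q[g+\epsilon\eta]=\alpha/a+2\epsilon\alpha\varphi_v(v_1)+\epsilon^2\mathcal Q[\eta].
\]
Since $\varphi_v(v_1)<0$, this is negative for small $\epsilon>0$ and large $a$, a contradiction.

Conversely, if $\varphi>0$ then $V=\int_0^v\varphi^{-2}dv$ obeys $-\frac\alpha2\{V,v\}=F$. On any half-line $v\le v_1$ it agrees with a diffeomorphism of the above type. An admissible $F$ is therefore the flux of a quantum state up to any chosen time.

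\section{Backreaction and the double-null framework}
\label{sec:back}

A sphere is an apparent horizon if $r_v=0$. We call it an \emph{entry} if $r_{vv}<0$, so that the outgoing ray starts to contract, and an \emph{exit} if $r_{vv}>0$.

The condition $2m=r$ on the Misner--Sharp mass says only that $r_ur_v=0$. In the retarded Vaidya metric used in Ref.~\cite{Silverman}, $r$ increases along every outgoing ray. Roots of $2m=r$ in that metric are thus zeros of the \emph{ingoing} expansion, and they bound anti-trapped regions. Whether backreaction can trap outgoing light has to be decided from the field equations.

\subsection{Adapted variables}

We use a field redefinition of the kind introduced for dilaton gravity in Refs.~\cite{BC,deAlwis}. Let $y=(r-R)/(r+R)=\alpha/(r+R)^2$ and
\begin{equation}
\Phi=rR-\alpha\,\mathrm{arccosh}\frac r{\sqrt\alpha},\qquad
B=e^\beta=\frac{r+R}{2}\,e^{y/2},\qquad \sigma=2\rho+\beta .
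\end{equation}
Then
\begin{equation}
\Phi'(r)=2R,\qquad \beta'(r)=\frac2{r+R}=\frac{2(r-R)}\alpha .
\label{derivs}
\end{equation}
We have $\Phi>0$. Also $R<B<r$, because $R/B=(1-y)e^{-y/2}$ and $r/B=(1+y)e^{-y/2}$ with $0<y<1$. We call $\mathcal A=4\pi\Phi$ the effective area. It obeys $d\mathcal A=(R/r)\,d(4\pi r^2)$, so its differences reduce to ordinary area differences for $r^2\gg\alpha$.

By Eq.~\eqref{derivs}, Eqs.~\eqref{wave} and \eqref{con} are equivalent to
\begin{gather}
\Phi_{uv}=-\frac{rE}{2R},\qquad \sigma_{uv}=\frac{E}{2R(r+R)},\qquad E=\frac{e^\sigma}{B},
\label{sys}\\
\Phi_{vv}-\sigma_v\Phi_v+\alpha\left(\sigma_{vv}-\tfrac12\sigma_v^2\right)=-2F(v).
\label{con2}
\end{gather}
In particular $(\Phi+\alpha\sigma)_{uv}=-E/2$. For any solution of Eq.~\eqref{sys}, the $u$-derivative of the left side of Eq.~\eqref{con2} is $Er_v[\beta'/2-1/(r+R)]=0$. The same holds with $u$ and $v$ exchanged. The constraints therefore just define $F$ and $\bar F$.

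\subsection{The critical influx}

Put $Y=r_{vv}-2\rho_vr_v$ and $Z=Rr_v$. By Eq.~\eqref{sys},
\begin{equation}
Z_u=-\frac{rE}{4R}<0 .
\label{Z}
\end{equation}
From $\rho_{uv}=-r_{uv}/r$ one finds $(\rho_{vv}-\rho_v^2)_u=-Y_u/r+3r_vr_{uv}/r^2$. The $u$-derivative of Eq.~\eqref{con} is then
\begin{equation}
(RY)_u=-\frac{3\alpha\,r_vr_{uv}}{rR}
=-3\alpha\left(\frac{ZZ_u}{rR^3}-\frac{Z^2r_u}{R^5}\right).
\label{Y}
\end{equation}
To remove the term containing $r_u$, define
\begin{equation}
J(r)=\int_r^\infty\frac{dr'}{R(r')^5},\qquad H(r)=\frac1{rR^3}-2J,\qquad W=-RY-3\alpha JZ^2 .
\end{equation}
The function $H$ is positive, since it vanishes at infinity and $H'=-r^{-2}R^{-3}-R^{-5}$. Equations~\eqref{Z} and \eqref{Y} give
\begin{equation}
W_u=3\alpha HZZ_u=-\tfrac34\alpha\,rHE\,r_v .
\label{W}
\end{equation}
By Eqs.~\eqref{con} and \eqref{falloff}, both $-RY$ and $W$ tend to $F(v)$ as $u\to-\infty$.

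\begin{result}[Formation threshold]
Consider a solution with $r>\sqrt\alpha$ that obeys Eq.~\eqref{falloff}, on a part of a strip $v_1\le v\le v_2$ that contains its own past in the strip. Let $\bar F$ be arbitrary. At every apparent horizon $(u_h,v)$,
\begin{equation}
R\,r_{vv}=\Fc-F(v),\qquad
\Fc=\frac{3\alpha}4\int_{-\infty}^{u_h}rHE\,r_v\,du>0 .
\label{crit}
\end{equation}
If $F\le0$ in the strip, no expanding outgoing ray becomes trapped there, and no achronal slice contains two apparent horizons of the strip.
\end{result}

\begin{proof}
At the horizon $W=-Rr_{vv}$, so integrating Eq.~\eqref{W} gives the identity. By Eq.~\eqref{Z}, $r_v>0$ for $u<u_h$. Hence $\Fc>0$.

If $F\le0$, every horizon is an exit. Once $r_v\ge0$ on an outgoing ray, $r_v$ is therefore positive at all later points of that ray in the strip. Take two distinct horizons $(u_a,v_a)$ and $(u_b,v_b)$. By Eq.~\eqref{Z} they have different $v$, say $v_a<v_b$. If $u_b\le u_a$, then $r_v(u_b,v_a)\ge0$ and so $r_v(u_b,v_b)>0$, which is false. The two horizons are thus timelike related.
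\end{proof}

No bound on the size or sign of the outgoing flux was used. Once the infall has ended, Hawking radiation cannot produce a second horizon, however intense it becomes.

Equations~\eqref{Z} and \eqref{crit} also show that the horizons form smooth curves with
\begin{equation}
\frac{du_h}{dv}=\frac{4R}{rE}\,(\Fc-F).
\end{equation}
Pairs of horizons on successive outgoing cones can therefore bifurcate or merge only where $F=\Fc$.

\section{Smooth collapse model}
\label{sec:collapse}

Fix $r_0>\sqrt\alpha$ and put $u_*=-2r_0$. A \emph{collapse} is a smooth solution on $u\le u_*$, $v<v_\infty$ that obeys Eq.~\eqref{falloff}, has $r>\sqrt\alpha$ for $v\ge0$, and is Minkowski space for $v\le0$, with $\rho=0$ and $r=(v-u)/2$. It has $\bar F=0$, as is appropriate to vacuum modes that have passed through the center. We call it admissible if its influx $F$ is.

The \emph{cone} is the surface $u=u_*$. Its affine parameter is fixed by $d\lambda=\frac12E\,dv$, with $\lambda=r$ in the flat region. Since $\Phi_{uv}<0$, a collapse has $r_u<0$ everywhere, and spheres with $r_v<0$ are future trapped.

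\subsection{Solutions with a prescribed cone}

We prescribe the radius along the cone and solve outward for the influx.

\begin{result}
\label{res:exist}
Let $r(\lambda)>\sqrt\alpha$ be smooth on $[r_0,\lambda_\infty)$, with $\lambda_\infty\le\infty$, and equal to $\lambda$ near $r_0$. Then there is a collapse whose cone has the profile $r(\lambda)$.
\end{result}

\begin{proof}
Equations~\eqref{sys} are covariant under reparametrizations of $v$. Use $\tilde v=2(\lambda-r_0)$, so that $\rho=0$ on the cone, and put $s=u_*-u$. On $\tilde v=0$ take the flat data $\rho=0$, $r=r_f=r_0+s/2$. The equations become
\begin{align}
\Phi(s,\tilde v)&=\Phi(s,0)+\Phi(0,\tilde v)-\Phi(0,0)+\int_0^s\!\!\int_0^{\tilde v}\frac{rE}{2R},
\label{int1}\\
\sigma(s,\tilde v)&=\sigma(s,0)+\sigma(0,\tilde v)-\sigma(0,0)-\int_0^s\!\!\int_0^{\tilde v}\frac{E}{2R(r+R)} .
\label{int2}
\end{align}
Restrict $\tilde v$ to a compact interval, and let $C$ denote constants independent of $s$.

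The integral in Eq.~\eqref{int1} is nonnegative. Hence $r$ is at least its minimum on the cone segment, and $r\ge r_f-C$. The sign in Eq.~\eqref{int2} gives $\sigma\le\beta(r_f)+C$. Since $\beta'$ is bounded, $E=e^{\sigma-\beta(r)}\le C$. Inserting this bound in both equations gives
\begin{equation}
|r-r_f|\le C,\qquad |\sigma-\beta(r_f)|\le C .
\end{equation}
On each compact rectangle $(\Phi,\sigma)$ thus stays in a compact set on which the nonlinearities are smooth. Picard iteration and continuation give a unique smooth solution for all $s\ge0$. On compact rectangles it depends continuously on the data, together with its derivatives.

Next, all $\tilde v$-derivatives of $r$ and $\sigma$ are bounded uniformly in $s$. Suppose this holds for orders $1,\dots,j$, where $j\ge0$. The $j$th derivatives of the two integrands are then $O(1)$ and $O((1+s)^{-2})$. So $\partial_{\tilde v}^{j+1}\sigma$ is bounded and converges as $s\to\infty$, while $\partial_{\tilde v}^{j+1}\Phi=O(1+s)$. The latter equals $2R\,\partial_{\tilde v}^{j+1}r$ plus bounded terms, which closes the induction.

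All derivatives of $\beta$ are $O(1/r)$. It follows that $\rho=(\sigma-\beta)/2$ converges, with all $\tilde v$-derivatives, to a smooth function $\rho_\infty(\tilde v)$. Differentiating Eq.~\eqref{int1} and dividing by $2R\sim s$ gives $r_{\tilde v}\to\frac12e^{2\rho_\infty}$. The coordinate defined by $dv=e^{2\rho_\infty}d\tilde v$ therefore satisfies Eq.~\eqref{falloff}. By uniqueness the solution is flat for small $v$, so it joins Minkowski space smoothly.
\end{proof}

\subsection{Nested horizons in the in-vacuum}

If $F\ge0$, the whole influx can be assigned to classical dust, with the quantum field left in its in-vacuum. Hawking backreaction is then the only source of negative energy.

\begin{result}
\label{res:vac}
For every $n\ge1$ there is a $\delta_*>0$ with the following property. Given any $\delta_1,\dots,\delta_{2n-1}\in(0,\delta_*)$, some collapse with $F\ge0$ has a finite cone segment with exactly $2n$ apparent horizons, alternately entries and exits, whose radii satisfy $|r_{j+1}-r_j|=\delta_j$.
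\end{result}

\begin{proof}
Start from a profile whose slope $r_\lambda$ is smooth, nonincreasing, equal to $1$ near $r_0$, positive before $\lambda_a$, and zero on $[\lambda_a,\lambda_b]$. On the cone $Y\le0$, and by Eq.~\eqref{Z} $r_v\ge0$ everywhere.

Let $K=\frac14+r_ur_v/E$, so that $r_{uv}=-rEK/R^2$. Differentiating $K$ and using Eq.~\eqref{Y} gives
\begin{equation}
(RK)_v=\frac{|r_u|}{E}\,(-RY),\qquad -(-RY)_u=\frac{3\alpha Er_v}{R^4}\,(RK).
\end{equation}
Integrate the first equation from $v=0$, where $K=0$, and the second outward from the cone. This is a linear Volterra system for $RK$ and $-RY$ with nonnegative kernels and data. Hence $-RY\ge0$, and its limit $F$ is nonnegative.

Fix $u_1<u_*$. On the constant part of the cone $Z=W=0$. By Eqs.~\eqref{Z} and \eqref{W}, $Z$ and $W$ are strictly positive at $u=u_1$ for $\lambda\in[\lambda_a,\lambda_b]$, and so also on $[\lambda_a-\epsilon,\lambda_b]$ for some $\epsilon>0$. Their signs do not depend on the choice of coordinate $v$.

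Now add to $r_\lambda$ a smooth function $\eta$ that vanishes for $\lambda\le\lambda_a-\epsilon$. The earlier part of the solution is unchanged. If $\eta$ is small in $C^1$, then $Z$ and $W$ stay positive at $u_1$ on the remaining interval. Equations~\eqref{Z} and \eqref{W} then give $F\ge W(u_1,v)>0$ there.

Fix one such function $\eta_0$ that is nonnegative before $\lambda_a$, positive at $\lambda_a$ and $\lambda_b$, and has exactly $2n$ zeros between them, all simple. Take a sufficiently small positive multiple of $\eta_0$. Between consecutive zeros add a multiple of a fixed bump function, of the same sign, so that the integral has modulus $\delta_j$. The result $\eta$ has $C^1$ norm $O(\max_j\delta_j)$ and gives the required horizons.
\end{proof}

The separations fill a continuum and can be arbitrarily small. Backreaction in this model therefore imposes neither a discrete spacing nor a minimum one.

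\section{Separation law and its implications}
\label{sec:sep}

The Planck area does restrict the separations, but from above. We call a cone \emph{escaping} if it extends to $\lambda=\infty$ within $r>\sqrt\alpha$.

\subsection{Riccati form of the focusing equation}

On the cone define
\begin{equation}
d\tau=B\,d\lambda=\tfrac12e^\sigma dv,\qquad f=\frac{\Phi}{2\alpha},\qquad \psi=e^{\sigma/2}\varphi ,
\end{equation}
with $\tau=0$ at $v=0$. Equations~\eqref{phi} and \eqref{con2} give
\begin{equation}
\psi_{\tau\tau}=4e^{-2\sigma}\left(\frac F\alpha+\frac{\sigma_{vv}}2-\frac{\sigma_v^2}4\right)\psi=-f_{\tau\tau}\,\psi .
\end{equation}
Put $w=\psi_\tau/\psi$ and $q=f_\tau+w$. Then, exactly,
\begin{equation}
f_\tau=q-w,\qquad q_\tau=-w^2,\qquad q(0)=q_0=\frac k\alpha,\qquad k=\frac{r_0}{B(r_0)}.
\label{ric}
\end{equation}
The initial value follows from the flat values $f_\tau=R/(\alpha B)$ and $w=(r-R)/(\alpha B)$. The constant $k$ lies between $1$ and $2/\sqrt e$, and tends to $1$ for large $r_0$. A collapse is admissible precisely when the solution of $q_\tau=-(q-f_\tau)^2$ stays finite along the whole cone.

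On an escaping cone of an admissible collapse,
\begin{equation}
q\ge0 .
\label{qpos}
\end{equation}
To see this, suppose $q(\tau_a)<0$. Then $q<0$ afterwards, and
\[
f_\tau\le-|q|+|w|\le-\frac{|q|}2+\frac{w^2}{2|q|}=-\frac{|q|}2+\frac12(\ln|q|)_\tau .
\]
Let $I=\int_{\tau_a}^\tau|q|\,d\tau$. Integrating and using $f>0$ gives $I_\tau\ge|q(\tau_a)|\,e^{I-2f(\tau_a)}$, so $I$ diverges at finite $\tau$. But $B$ is bounded away from zero, so $\tau$ is unbounded on an escaping cone. This proves Eq.~\eqref{qpos}.

\subsection{Sum rule for the horizon areas}

\begin{result}[Separation law]
\label{res:main}
Let $n\ge1$ and $T>0$, and let
\[
r_0<r_1>r_2<r_3>\dots<r_{2n-1}>r_{2n}
\]
be radii larger than $\sqrt\alpha$. The following statements are equivalent.

(i) Some admissible collapse has an escaping cone of initial radius $r_0$ whose apparent horizons are exactly $2n$ alternating entries and exits of radii $r_1,\dots,r_{2n}$, and whose trapped part has length $\int B\,d\lambda=T$.

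(ii) With $x>0$ defined by $\sinh^2(x/2)=kT/\alpha$,
\begin{equation}
\boxed{\ \sum_{j=1}^n\big[\mathcal A(r_{2j-1})-\mathcal A(r_{2j})\big]<\frac{c\lp^2}{6}\left(x+1-e^{-x}\right).\ }
\label{sum}
\end{equation}
\end{result}

\begin{proof}[Proof that (i) implies (ii)]
Take any interval $[\tau_a,\tau_b]$ on an escaping cone. Let $U$ be its trapped part, of measure $T$, and let $\theta(\tau)$ be the measure of $U\cap[\tau_a,\tau]$. The total decrease of $f$ is $D=\int_U(w-q)\,d\tau$.

Equations~\eqref{ric} and \eqref{qpos} give $q(\tau)\ge\int_{U\cap[\tau,\tau_b]}w^2d\tau$. Therefore
\[
\int_Uw^2d\tau\le q(\tau_a),\qquad \int_Uq\,d\tau\ge\int_U\theta\,w^2d\tau .
\]
For any $\mu>0$, completing the square in $w$ yields
\begin{equation}
D\le\int_U\big[w-(\theta+\mu)w^2\big]d\tau+\mu q(\tau_a)
\le\frac14\ln\Big(1+\frac T\mu\Big)+\mu q(\tau_a).
\label{mu}
\end{equation}
If $q(\tau_a)=0$ then $D=0$. Otherwise write $e^x=1+T/\mu$. The right side is least when $q(\tau_a)T=\sinh^2(x/2)$, and then
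\begin{equation}
D\le\Psi\big(q(\tau_a)T\big),\qquad \Psi\big(\sinh^2\tfrac x2\big)\equiv\tfrac14\left(x+1-e^{-x}\right).
\label{Psi}
\end{equation}
The function $\Psi$ increases strictly from $0$ to $\infty$.

Apply this between the first and last horizons. There $q(\tau_a)<q_0$, because $w(0)>0$. Since $\mathcal A=8\pi\alpha f$ and $2\pi\alpha=c\lp^2/6$, Eq.~\eqref{sum} follows.
\end{proof}

\begin{proof}[Proof that (ii) implies (i)]
Let $f_j=f(r_j)$ and $d_j=f_{2j-1}-f_{2j}$. By (ii) there is a $\bar q\in(0,q_0)$ with $\Psi(\bar qT)=\sum_jd_j$. Define $\mu>0$ by $4\bar q\mu(T+\mu)=T$. On $0\le\theta\le T$ set
\begin{equation}
\hat w=\frac1{2(\theta+\mu)},\qquad
\hat q=\frac14\left(\frac1{\theta+\mu}-\frac1{T+\mu}\right),\qquad \hat p=\hat q-\hat w<0 .
\label{opt}
\end{equation}
Then $\hat q_\theta=-\hat w^2$, $\hat q(0)=\bar q$, $\hat q(T)=0$ and $\int|\hat p|\,d\theta=\sum_jd_j$.

Cut $[0,T]$ into $n$ consecutive pieces on which $\int|\hat p|\,d\theta=d_j$. Before the $j$th piece insert an interval on which $\hat w=0$ and $\hat p=\hat q$ keeps the value that $\hat q$ has at the cut. This value is positive, so the length can be chosen to make $\int\hat p\,d\tau=f_{2j-1}-f_{2j-2}$. We obtain a piecewise smooth slope $\hat p(\tau)$ on an interval $[0,\tau_{2n}]$, with the required rises and falls and with trapped length $T$.

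The function $\hat q\ge0$ solves $q_\tau=-(q-\hat p)^2$ with initial value $\bar q$. Solutions cannot cross, so the solution starting at $q_0>\bar q$ is strictly positive on the closed interval.

Approximate $\hat p$ in $L^2$ by a smooth function $p$ that has the same sign and the same integral on each of the $2n$ intervals, has simple zeros at their right endpoints, and equals the flat-space slope near $\tau=0$. This can be done by modifying $\hat p$ near the endpoints and restoring the integrals with small interior bumps. Let $q_p$ and $q_{\hat p}$ be the Riccati solutions starting at $q_0$. Their difference $\Delta$ obeys
\[
\Delta_\tau=-(q_p+q_{\hat p}-p-\hat p)\,(\Delta-p+\hat p).
\]
By the Cauchy--Schwarz and Gronwall inequalities, $\Delta=O(\|p-\hat p\|_{L^2})$ uniformly, as long as $0\le q_p\le q_0$. For a close enough approximation $q=q_p$ therefore stays positive up to $\tau_{2n}$.

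Continue $p$ smoothly a little beyond $\tau_{2n}$, where $0<p<q$ and so $w=q-p>0$. In that range multiply $w$ by a smooth cutoff that falls from $1$ to $0$, keep $w=0$ afterwards, and redefine $q$ and $p$ by $q_\tau=-w^2$ and $p=q-w$. This only raises $q$ and $p$, and both end at a positive constant.

The function $f=f_0+\int_0^\tau p\,d\tau$ is positive and has exactly the prescribed extrema. At large $\tau$ it grows linearly, so $B\sim\mathrm{const}\times\tau^{1/2}$ and $\lambda=r_0+\int d\tau/B$ is unbounded. Result~\ref{res:exist} provides a collapse with this profile. It is admissible because $q$ stays finite.
\end{proof}

For $T\gg\alpha$ the right side of Eq.~\eqref{sum} approaches $(c\lp^2/6)\,[1+\ln(4kT/\alpha)]$. It does not depend on $n$, so all nested pairs share one logarithmic allowance. The areas gained between an exit and the next entry are unrestricted. Because the zeros of $r_v$ are simple, the same number of horizons appears on spacelike slices close to the cone segment.

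The extremal profile \eqref{opt} has $\psi\propto(\theta+\mu)^{1/2}$. The incoming field is then in the vacuum of the time $V=2\int d\tau/\psi^2$, which is an affine function of $\ln(\theta+\mu)$. This is the logarithmic relation between inertial time and the horizon parameter that characterizes Hawking evaporation.

\subsection{A speed limit for evaporation}

The sum rule is expressed in the parameter $\tau$. We now convert it into a bound in the advanced time $v$ measured at infinity. Below, a numerical subscript on $R$, $B$ or $f$ denotes its value at the corresponding radius.

\begin{result}
\label{res:speed}
Let an escaping cone of an admissible collapse have radii $r_1>r_2$ at times $0\le v_1<v_2$. Suppose $r^2\ge4\alpha/3$ on the cone for $0\le v\le v_2$. Then, with $\gamma=(1-\alpha/r_0^2)^{-1/2}$,
\begin{equation}
\gamma\,(v_2-v_1)\ \ge\ \frac{8\,(r_1^3-r_2^3)}{3\alpha}-2r_1\left(5+\ln\frac{4r_1^2}{\alpha}\right).
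\label{speed}
\end{equation}
\end{result}

\begin{proof}
\emph{Step 1: the redshift rate.} Let $\Sigma=\Phi+\alpha\sigma$. Since $\bar F=0$, the $u$-constraint reads
\[
(e^{-\sigma}\Sigma_u)_u=-\tfrac12\alpha e^{-\sigma}\sigma_u^2\le0 .
\]
At $v=0$ we have $\Sigma_u=-r_f$, where $r_f=-u/2$. Together with $\Sigma_{uv}=-E/2$ and Eq.~\eqref{falloff}, this gives $-e^{-\sigma}\Sigma_u\to1$ as $u\to-\infty$. Hence $e^\sigma\le-\Phi_u-\alpha\sigma_u$.

Write $R_f=R(r_f)$. The signs in Eq.~\eqref{sys} and the flat data give $-\Phi_u\ge R_f$ and $-\alpha\sigma_u\le r_f-R_f$. Thus $e^\sigma\le(r_f/R_f)(-\Phi_u)\le\gamma(-\Phi_u)$. On the cone it follows that
\begin{equation}
\sigma_v=\int_{-\infty}^{u_*}\frac{e^\sigma\,du}{2BR(r+R)}
\le\gamma\int_r^\infty\frac{dr}{B\,(r+R)}=\frac\gamma{2B}.
\label{kappa}
\end{equation}

\emph{Step 2: an upper bound on $q$.} Put $Q=q\tau_v\ge0$, $P=w\tau_v$ and $z=2\alpha Q/B$. Equation~\eqref{ric} gives $Q_v=\sigma_vQ-P^2$ and $\beta_v=b\,(Q-P)$, where $b=\alpha\beta'/R=4y/(1-y)$. Using $bPQ-P^2\le b^2Q^2/4$, $B^2=\alpha e^y/(4y)$ and Eq.~\eqref{kappa}, we find
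\[
z_v\le\frac z{2B}\,(\gamma-hz),\qquad h=\frac{e^y(1-2y)}{(1-y)^2}.
\]
The hypothesis $r^2\ge4\alpha/3$ means $y\le1/3$. In that range $e^y\ge1+y+y^2/2$ implies $h\ge1$. Since $z(0)=k<\gamma$, we conclude that $z\le\gamma$ up to $v_2$.

\emph{Step 3: integration.} Replacing $v_1$ by the last time before $v_2$ at which $r=r_1$, we may assume $r\le r_1$ on $[v_1,v_2]$. Let $N(v)=\int_{v_1}^v\gamma\,dv/(2B)$. Steps 1 and 2 give
\[
q(v_1)\,[\tau(v)-\tau(v_1)]\le Q(v_1)\int_{v_1}^ve^Ndv\le\frac{B_1^2}\alpha\,(e^N-1).
\]
Use Eq.~\eqref{mu} with $\mu=1/(4q(v_1))$; here $q(v_1)>0$, since otherwise $r$ would stay constant. Because $4B_1^2>\alpha$, we get
\begin{equation}
N\ge4(f_1-f)-\Lambda,\qquad \Lambda=1+\ln(4B_1^2/\alpha).
\end{equation}
So the cone stays above a radius $\varrho\in[r_2,r_1]$ for an interval of $N$ of length at least $4[f_1-f(\varrho)]-\Lambda$. Integrating over the level sets of $R$, and then by parts,
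\[
\int R\,dN\ge4R_2(f_1-f_2)+4\int_{R_2}^{R_1}(f_1-f)\,dR-\Lambda R_1
=\frac4\alpha\int_{r_2}^{r_1}R^2dr-\Lambda R_1 .
\]
Finally $\gamma(v_2-v_1)=2\int B\,dN\ge2\int R\,dN$. With $R^2=r^2-\alpha$ and $R_1<B_1<r_1$ this gives Eq.~\eqref{speed}.
\end{proof}

For $r_i=2GM_i$ the first term on the right of Eq.~\eqref{speed} is $256\pi G^2(M_1^3-M_2^3)/(c\hbar)$. This is the evaporation time obtained from the Hawking luminosity $c\hbar/(768\pi G^2M^2)$. The second term is of the order of the scrambling time, and $\gamma=1+O(\alpha/r_0^2)$. At leading order, then, no sequence of squeezed states or negative-energy pulses shrinks a large escaping cone faster than Hawking's law.

\subsection{Relation to earlier work}

Meda \emph{et al.}~\cite{Meda} derived a negative horizon flux from the four-dimensional trace anomaly, assuming an auxiliary averaged energy condition. Equation~\eqref{crit} shares their idea of integrating the anomaly over the exterior. It is confined to the Polyakov model, but there the sign follows with no energy condition. Ho, Matsuo and Yang~\cite{HMY} studied the apparent horizon in approximate models with negative vacuum energy between infalling shells. Result~\ref{res:vac} gives exact solutions with repeated trapping.

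The closest general bound on area loss is that of Kontou and Sacchi~\cite{KS}. They bound the instantaneous expansion of a horizon without assuming symmetry, using an inequality of quantum-energy type and a pointwise lower bound on the null curvature along an initial segment. In the present model Result~\ref{res:main} needs no pointwise bound, controls any number of trapping episodes, and has a converse. The lifetime bound of Ref.~\cite{Bianchi} concerns a different quantity, the time needed to purify the radiation.

Focusing relations of the type $q_\tau=-w^2$ are known for conformal matter in two dimensions~\cite{Wall2D,IMT,Franken}. Equation~\eqref{qpos} is a counterpart of Wall's quantum singularity theorem~\cite{WallSing}, obtained here without assuming the second law. Related sharp bounds have been derived for entropy excursions in conformal field theory~\cite{KD} and for near-extremal throats~\cite{WCC}.

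\section{Remarks on black hole entropy}

In the vacuum of the time $V$, the generalized entropy along the cone is, up to a constant~\cite{FPST,Wall2D},
\begin{equation}
S_{\rm gen}=\frac{\pi r^2}{\lp^2}+\frac c6\,(\rho+\ln\varphi)=\frac c6\,(f+\ln\psi)+\text{const}.
\end{equation}
Thus $dS_{\rm gen}/d\tau=cq/6$. On an escaping cone $S_{\rm gen}$ is nondecreasing and concave in $\tau$, however many times the area rises and falls. Equation~\eqref{sum} says that the entropy $\mathcal A/4\lp^2$ shed in all the trapped layers together is less than $(c/24)(x+1-e^{-x})$, and that every smaller positive amount occurs.

\section{Discussion}

Hawking backreaction does permit nested apparent horizons on a light cone. Its role is to release trapped rays, and each new trapping requires energy sent in from outside. The separations form a continuum, and on escaping cones their exact range is given by Eq.~\eqref{sum}.

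These are theorems about round spheres in the Polyakov model, which neglects backscattering and keeps finitely many channels. In a full four-dimensional field theory there is no analog of Eq.~\eqref{qei} along a single null geodesic~\cite{FR}, so an extension would need further input. The metric is also treated as classical. The results show that discreteness does not follow from this semiclassical backreaction, and they leave open an area spectrum in quantum gravity~\cite{Bekenstein}.

\appendix
\section{Worked example: threshold and sum rule for a large black hole}

\subsection{The critical influx}

As a check on Eq.~\eqref{crit}, evaluate it to first order in $\alpha$ on a Schwarzschild exterior of radius $r_h=2GM$. Then $H=1/(2r^4)$, $r_v=\frac12(1-r_h/r)$, and $E\,du=-2\,dr$ along an ingoing ray. Hence
\begin{equation}
\Fc=\frac{3\alpha}8\int_{r_h}^\infty\left(1-\frac{r_h}r\right)\frac{dr}{r^3}=\frac\alpha{16r_h^2}
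=G\,\frac{c\hbar}{768\pi G^2M^2}.
\end{equation}
The threshold power reduces to the Hawking luminosity, as expected.

\subsection{A gap of one Bekenstein quantum}

Take $c=1$ and all radii much larger than $\sqrt\alpha$. A single drop in area of $8\pi\lp^2$ requires $x+1-e^{-x}>48\pi$, that is $x\gtrsim149.8$, or $T\gtrsim3\times10^{64}\,\alpha$. Each further drop of this size multiplies the required trapped length by about $e^{48\pi}$.

\subsection{Testing a proposed profile}

To decide whether a profile $r(\lambda)$ as in Result~\ref{res:exist} can occur:
\begin{enumerate}
\item Compute $\tau=\int B\,d\lambda$ and $f=\Phi/2\alpha$.
\item Solve $q_\tau=-(q-f_\tau)^2$ with $q(0)=k/\alpha$.
\item The profile belongs to an admissible collapse exactly when $q$ stays finite. If $\lambda_\infty=\infty$, this is equivalent to $q\ge0$ throughout.
\end{enumerate}

\end{document}
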